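\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bL}{\mathbf L}
\newcommand{\dO}{\partial\Omega}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Existence and Gaussian Bounds for Stationary Solutions to the Boltzmann
Equation with Spatial Smearing, Diffusive Boundary Conditions, and Grad's Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
{\bf Abstract} We consider the spatially smeared Boltzmann equation in a bounded
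vessel with diffusive walls, in any dimension $d\ge2$ and with a collision term of
any size. The collision kernel is measurable, has an integrable angular part, and
grows at most linearly. We prove that a stationary probability density exists, and
that every such density with finite third moment lies between two Gaussians which
depend only on the data. Neither large nor small velocities have to be truncated;
small velocities require a non-degeneracy condition which holds for hard spheres.
Two examples show that the upper Gaussian cannot in general be that of the wall, and
that our hypothesis on the boundary cannot be omitted.
\end{quote}
}

\section{Introduction}\label{sec:1}

Pointwise bounds on large solutions to the Boltzmann equation are best understood in
the spatially homogeneous case. There, Gaussian lower bounds are proved in
\cite{PW97}, Gaussian moment bounds in \cite{Bo97}, and Gaussian upper bounds in
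\cite{GPV09}. Lower bounds for inhomogeneous solutions, conditional on a priori
estimates, are given in \cite{Mo05} and \cite{Br15}.

Less is known for stationary states away from equilibrium. Bounded solutions are
constructed in \cite{EGKM13} and \cite{Me26} for a nearly constant wall temperature,
and in \cite{EP26} for a gas in a heat bath with weak self-collisions. For Povzner's
spatially mollified collision operator, large stationary solutions are obtained in
\cite{AN99} and \cite{Pa04}. These are existence results in $L^1$, and \cite{Pa04}
includes soft interactions. Evolution problems with smeared collisions are studied in
\cite{Lo20} and \cite{EH24}.
\medskip

We work with the smeared equation of Caprino, Pulvirenti, and Wagner \cite{CPW98}, who
proved existence and uniqueness of a stationary probability density $g$ when the
coupling constant $\lambda$ is small. The result closest to ours is Theorem 4.4 of
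L\"obus \cite{Lo17}. It states that $g$ and $1/g$ are bounded whenever $g$ exists,
under the following assumptions: $d\in\{2,3\}$, the boundary is smooth, the speeds
satisfy $0<v_{min}<|v|<v_{max}<\infty$, and the collision kernel is of Lions' type.
Such a kernel is $C^\infty$ and vanishes near grazing collisions, head-on collisions,
and zero relative velocity. In particular, hard spheres are excluded.
\medskip

Our aim is to lift these restrictions. Theorem \ref{thm:main} states that
\[
c\,M(x^-,v)\le g(x,v)\le C\,e^{-a|v|^2}
\]
for every stationary solution and every $\lambda>0$. Here $M$ is the velocity law of
the wall, $x^-$ is the boundary point reached from $x$ in the direction $-v$, and
$a,c,C>0$ do not depend on the solution. We admit all $d\ge2$, measurable cutoff
kernels of at most linear growth, and $0\le v_{min}<v_{max}\le\infty$. The boundary is
$C^1$, or merely Lipschitz if $M$ is isotropic. Theorem \ref{thm:ex} shows that a
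solution exists for every $\lambda>0$. The results cover, for example, hard spheres with
unrestricted velocities in a box whose wall temperature is any measurable function
between two positive constants.

The proof of the bounds has three parts. In Section \ref{sec:3} we estimate the spatial
integral $\bar g$ of $g$. As in \cite{Lo17}, this comes first. However, we use no
smoothing property of the gain term; the integrability of $\bar g$ turns out to be
enough. In Section \ref{sec:4} we freeze the collision partner and bound $g$ by
studying the linear map from incoming to outgoing boundary flux. At this stage the
constants still depend on $g$, because the gas could be concentrated near one velocity
or be nearly at rest. The third part, Lemma \ref{lem:ent}, excludes both possibilities by
the entropy balance.

Existence is proved in Section \ref{sec:5}. Section \ref{sec:6} contains the two
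counterexamples and states what we leave open.

\section{Boltzmann Equation with Spatial Smearing on a General Velocity Space}
\label{sec:2}

Let $d\ge2$ and $\lambda>0$. The physical space $\Omega\subset\R^d$ is bounded, open,
and connected, and has a Lipschitz boundary with outer normal $n(r)$. The velocity
space is $V:=\{v\in\R^d:v_{min}<|v|<v_{max}\}$, where $0\le v_{min}<v_{max}\le\infty$.
Densities are extended by zero outside their domain. We write
\[
\br v:=1+|v|,\qquad \bar g(v):=\int_\Omega g(x,v)\,dx,\qquad
\Gamma_\pm:=\{(r,v)\in\dO\times V:\pm v\cdot n(r)>0\},
\]
and $d\xi:=|v\cdot n(r)|\,dr\,dv$. The stationary problem is
\begin{equation}\label{eq:BE}
v\cdot\nabla_xg=\lambda Q(g,g)\ \text{ in }\Omega\times V,\qquad
g(r,v)=J(r)M(r,v)\ \text{ on }\Gamma_-,
\end{equation}
where the {\it flux} of $g$ is
\begin{equation}\label{eq:flux}
J(r):=\int_{v\cdot n(r)>0}g(r,v)\,v\cdot n(r)\,dv .
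\end{equation}
The {\it collision operator} $Q=Q^+-Q^-$ is
\[
Q(g,f)(x,v):=\int_\Omega\int_V\int_{S^{d-1}}h(x,y)B(v,v_1,e)
\big(g(x,v^*)f(y,v_1^*)-g(x,v)f(y,v_1)\big)\,de\,dv_1\,dy .
\]
Here $de$ is the normalized surface measure, $v^*:=v-(e\cdot(v-v_1))e$, and
$v_1^*:=v_1+(e\cdot(v-v_1))e$. Define $\theta\in[0,\pi/2]$ by
$\cos\theta=|e\cdot(v-v_1)|/|v-v_1|$. Then
\begin{equation}\label{eq:geom}
|v^*-v|=|v_1^*-v_1|=|v-v_1|\cos\theta,\qquad
|v_1^*-v|=|v^*-v_1|=|v-v_1|\sin\theta .
\end{equation}
For a function $b\ge0$ on $[0,\pi/2]$ put $\|b\|:=\int_{S^{d-1}}b(\theta)\,de$. Indicator
functions are denoted by $\chi$. We assume the following.
\begin{itemize}
\item[(i)] The {\it smearing function} $h$ is measurable and symmetric, and
$0\le h\le h_0<\infty$.
\item[(ii)] The {\it collision kernel} $B$ is measurable, vanishes unless
$v,v_1,v^*,v_1^*\in V$, and satisfies $B(v,v_1,e)=B(v_1,v,e)=B(v^*,v_1^*,e)$. Moreover,
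\[
0\le B(v,v_1,e)\le\br{v-v_1}\,\beta(\theta)\quad\text{with }\|\beta\|<\infty .
\]
\item[(iii)] The {\it wall law} $M$ is measurable on $\Gamma_-$ and
$\int_{v\cdot n(r)<0}M(r,v)|v\cdot n(r)|\,dv=1$. There are positive constants such that
$M_1e^{-A_0|v|^2}\le M(r,v)\le M_0e^{-a_0|v|^2}$.
\item[(iv)] Either $\dO$ is of class $C^1$, or $M(r,v)$ depends only on $r$ and $|v|$.
\item[(v)] There is $\ve_0\in(0,1)$ such that
$V_0:=\{v\in V:\ve_0\le|v|\le1/\ve_0\}$ has measure at least $\ve_0$ and, for a.e.
$(x,v)\in\Omega\times V$ with $|v|<\ve_0$,
\[
\int_\Omega\int_V\int_{S^{d-1}}h(x,y)B(v,v_1,e)\,
\chi_{\{v_1,v^*,v_1^*\in V_0\}}\,de\,dv_1\,dy\ge\ve_0 .
\]
\end{itemize}

\begin{remark}\label{rem:ex}
If $v_{min}>0$, then (v) holds trivially for small $\ve_0$. Thus the setting of
\cite{Lo17} is a special case. The indicator of $\{v^*,v_1^*\in V\}$ is absorbed into $B$,
and for a kernel even in $e$ the normalized integrals over the sphere and the half
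sphere agree. Connectedness of $\Omega$ is needed for a positive lower bound, already
when $B=0$.

If $V=\R^d\setminus\{0\}$, then (v) holds whenever $\essinf_x\int_\Omega h(x,y)\,dy>0$
and $B$ is a function of $(|v-v_1|,\theta)$ which is not a.e. zero. Indeed, $B$ then has
positive integral over a compact subset of $(0,\infty)\times(0,\pi/2)$, and
\eqref{eq:geom} applies. This includes hard spheres, $B=|e\cdot(v-v_1)|$, as well as hard
potentials and Maxwell molecules with cutoff.
\end{remark}

\begin{remark}\label{rem:chords}
Let $T(x,v):=\inf\{s>0:x-sv\notin\Omega\}$, $x^-:=x-T(x,v)v$, and $x^+:=x+T(x,-v)v$. We
call the segment from $x^-$ to $x^+$ a {\it chord}. We use three standard consequences
of the area formula. First, for $v\ne0$,
\begin{equation}\label{eq:chord}
\int_\Omega\phi(x)\,dx=\int_{v\cdot n(r)<0}\int_0^{T(r,-v)}\phi(r+sv)\,ds\,
|v\cdot n(r)|\,dr .
\end{equation}
Second, $(r,v)\mapsto(r^-,v)$ maps $\Gamma_+$ to $\Gamma_-$ and preserves $\xi$, up to
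null sets. Third,
\begin{equation}\label{eq:kappa}
\int_{e\cdot n(r)>0}\phi(r^-(r,e))\,e\cdot n(r)\,de=\int_{\dO}\kappa(r,y)\phi(y)\,dy .
\end{equation}
Here $\kappa(r,y):=|(r-y)\cdot n(r)|\,|(r-y)\cdot n(y)|\,/\,(|S^{d-1}|\,|r-y|^{d+1})$ if
the open segment from $r$ to $y$ lies in $\Omega$, and $\kappa(r,y):=0$ otherwise.

We also use the {\it cone property} of Lipschitz domains. There is $\ell\in(0,1)$ such
that each $r_0\in\dO$ has an open cap $\Sigma(r_0)\subset S^{d-1}$ of $de$-measure at
least $\ell$ with the following property. If $r\in\dO$, $|r-r_0|<\ell$, and
$e\in\Sigma(r_0)$, then $r+se\in\Omega$ for $0<s\le\ell$, and $e\cdot n(r)\le-\ell$
wherever $n(r)$ exists.
\end{remark}

\begin{definition}\label{def:sol}
Let $f$ be a probability density on $\Omega\times V$ with $m_f:=\int|v|\bar f\,dv<\infty$,
and let $j:\dO\to[0,\infty)$ be measurable. A function $g\ge0$ with
$\br vg\in L^1(\Omega\times V)$ {\it solves the linear problem} $\bL(f,j)$ if, a.e. on
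$\Omega\times V$,
\begin{equation}\label{eq:mild}
g(x,v)=j(x^-)M(x^-,v)+\lambda\int_0^{T(x,v)}Q(g,f)(x-sv,v)\,ds .
\end{equation}
The same formula defines $g$ on $\Gamma_+$, and hence its flux \eqref{eq:flux}. A
{\it stationary solution} is a probability density $g$ with $\int|v|^3\bar g\,dv<\infty$
which solves $\bL(g,J)$ for a function $J$ equal to the resulting flux.
\end{definition}

This is \eqref{eq:BE} integrated along chords, as it is used in \cite[(2.1) and
(3.7)]{Lo17}. The moment condition is void if $v_{max}<\infty$.

\begin{remark}\label{rem:weak}
For fixed $e$, the map $(v,v_1)\mapsto(v^*,v_1^*)$ is a measure preserving involution which
conserves $|v|^2+|v_1|^2$ and $|v-v_1|$. Hence, whenever the integrals converge absolutely,
\begin{equation}\label{eq:weak}
\int Q(g,f)\psi\,dx\,dv=\int hB\,g(x,v)f(y,v_1)\big(\psi(x,v^*)-\psi(x,v)\big),
\end{equation}
the last integral being over $x,y,v,v_1,e$. For $f=g$ the last factor may be replaced by
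$\frac12(\psi(x,v^*)+\psi(y,v_1^*)-\psi(x,v)-\psi(y,v_1))$. For a stationary solution, the
third moment permits all $\psi=O(\br v^2)$.
\end{remark}

\section{Analysis under Grad's Assumption on the Collision Kernel}\label{sec:3}

The goal of this section is the pointwise bound on $\bar g$ in Lemma \ref{lem:gbar}.
Hypothesis (iv) is not used here. By {\it the data} we mean $d$, $\Omega$, $\lambda$,
$h_0$, $\beta$, $\ve_0$, $a_0$, $M_0$, and a positive lower bound $m_0$ for $M$ on
$\{v\in V_0\}$. The letters $c$ and $C$ denote positive constants which depend only on
the data. In particular, they do not depend on $v_{min}$, $v_{max}$, $M_1$, or $A_0$.

Let $g$ solve $\bL(f,j)$. Then $\lambda Q^-(g,f)=\nu g$, where the collision frequency
$\nu$ depends only on $f$ and
\begin{equation}\label{eq:nu}
0\le\nu(x,v)\le\lambda h_0\|\beta\|\,(\br v+m_f).
\end{equation}
Along almost every chord, $g$ is absolutely continuous with derivative
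$\lambda Q^+(g,f)-\nu g$. With $E(x,v,s):=\exp\{-\int_0^s\nu(x-tv,v)\,dt\}$ and
$T=T(x,v)$, equation \eqref{eq:mild} is therefore equivalent to
\begin{equation}\label{eq:exp}
g(x,v)=j(x^-)M(x^-,v)E(x,v,T)+\lambda\int_0^TE(x,v,s)\,Q^+(g,f)(x-sv,v)\,ds .
\end{equation}
Introduce the incoming and the outgoing velocity distribution,
\[
I(v):=\int_{v\cdot n(r)<0}j(r)M(r,v)|v\cdot n(r)|\,dr,\qquad
O(v):=\int_{v\cdot n(r)>0}g(r,v)\,v\cdot n(r)\,dr .
\]
Note that $I(v)\le M_0\|j\|_1|v|e^{-a_0|v|^2}$.

\begin{lemma}\label{lem:basic}
Let $g$ solve $\bL(f,j)$ and let $J$ be its flux. Then
\begin{align}
\|J\|_1=\|j\|_1&\le C(1+m_f)\|g\|_1,\label{eq:entry}\\
|v|\,\bar g(v)&\le C\,e^{C(1+m_f)/|v|}\,O(v),\label{eq:exit}\\
O(v)-I(v)&=\lambda\int_\Omega Q(g,f)(x,v)\,dx .\label{eq:bal}
\end{align}
\end{lemma}
\begin{proof}
Integrate the first term of \eqref{eq:exp} by means of \eqref{eq:chord}, keeping only
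$v\in V_0$ with $v/|v|\in\Sigma(r)$ and $s\le\ell\ve_0$. By \eqref{eq:nu},
\[
\|g\|_1\ge c\|j\|_1\int_0^{\ell\ve_0}e^{-C(1+m_f)s}\,ds\ge\frac{c\|j\|_1}{1+m_f}.
\]
Next, the derivative of $g$ along a chord is at least $-\nu g$, and a chord is traversed
in time at most ${\rm diam}(\Omega)/|v|$. Thus $g(x,v)\le Ce^{C(1+m_f)/|v|}g(x^+,v)$, and
integration over $x$ gives \eqref{eq:exit}. Integrating \eqref{eq:mild} over the outgoing
part of the boundary gives \eqref{eq:bal}. Finally, \eqref{eq:bal} and \eqref{eq:weak}
with $\psi=1$ yield $\|J\|_1=\|j\|_1$.
\end{proof}

For the rest of this section $g$ is a stationary solution, $f=g$, $j=J$, and
$\cJ:=\|J\|_1$. The next proof uses truncated exponential moments and a continuity
argument, in the spirit of \cite{ACGM13}. No Povzner inequality is needed, because
\eqref{eq:exit} supplies the damping.

\begin{lemma}\label{lem:mom}
We have $m_g\le C$, $0<\cJ\le C$, and $\int|v|^2O\,dv\le C\cJ$. Given
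$\bar a\in(0,a_0)$, there are $a_1\in(0,\bar a]$ and $C$, depending only on $\bar a$ and
the data, such that
\begin{equation}\label{eq:gm}
\int e^{a_1|v|^2}\bar g(v)\,dv\le C .
\end{equation}
If $\lambda$ is sufficiently small, we can take $a_1=\bar a$.
\end{lemma}
\begin{proof}
{\it Step 1.} By \eqref{eq:bal} and Remark \ref{rem:weak},
$\int|v|^2O=\int|v|^2I\le C\cJ$. Put $p:=(1+m_g)/2$. Then $\cJ\le Cp$ by
\eqref{eq:entry}, and $|v|\bar g\le CO$ for $|v|\ge p$ by \eqref{eq:exit}. Therefore
\[
m_g\le p+p^{-2}\int_{|v|\ge p}|v|^3\bar g\,dv\le p+\frac Cp\le\frac{m_g}2+C .
\]
This bounds $m_g$ and $\cJ$. If $\cJ$ were zero, \eqref{eq:exit} would give $g=0$.

{\it Step 2.} For $R>0$ and $0\le\alpha\le\bar a$, define the convex function $\Psi$ on
$[0,\infty)$ by $\Psi(0)=0$ and $\Psi'(s)=\alpha e^{\alpha\min(s,R)}$. We have
$0\le\Psi''(s+t)\le\Psi'(s)\Psi'(t)$ a.e. Integration in both variables gives
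\[
0\le\Psi(s+t)-\Psi(s)-\Psi(t)\le\Psi(s)\Psi(t).
\]
By conservation of energy, $\psi(v):=\Psi(|v|^2)$ therefore satisfies
\[
\psi(v^*)+\psi(v_1^*)-\psi(v)-\psi(v_1)\le\psi(v)\psi(v_1).
\]
Since $g$ has a finite third moment, $Y(\alpha):=\int\br v\psi\bar g\,dv$ is finite and
continuous in $\alpha$, and $Y(0)=0$. From \eqref{eq:bal}, Remark \ref{rem:weak},
$\br{v-v_1}\le\br v\br{v_1}$, and $\psi\le\alpha|v|^2e^{\bar a|v|^2}$ we get
$\int\psi O\le C(\alpha+\lambda Y^2)$. Using \eqref{eq:exit} for $|v|\ge1$ and
$\psi\le C\alpha$ for $|v|\le1$, we obtain
\[
Y(\alpha)\le C_1\big(\alpha+\lambda Y(\alpha)^2\big)
\]
with $C_1$ independent of $R$. Let $a_1:=\min\{\bar a,1/(8\lambda C_1^2)\}$. For
$\alpha\le a_1$ the last inequality excludes the value $Y(\alpha)=1/(2\lambda C_1)$. By
continuity, $Y(a_1)<1/(2\lambda C_1)$, and $R\to\infty$ gives \eqref{eq:gm}. The constant
$C_1$ involves $\lambda$ only through the upper bound \eqref{eq:nu}, so one $C_1$ serves
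for all $\lambda\le1$. This proves the last assertion.
\end{proof}

From now on we fix exponents $0<a<a'<a_1$ and allow the constants to depend on them. Unless
stated otherwise, one may take $\bar a=a_0/2$, $a=a_1/3$, and $a'=2a_1/3$.

\begin{lemma}\label{lem:low}
We have $J\ge c\cJ$ a.e. on $\dO$. Almost everywhere on $\Omega\times V$,
\[
g\ge c\cJ\ \text{ if }v\in V_0,\qquad \nu\ge c\cJ\ \text{ if }|v|<\ve_0,\qquad
g(x,v)\ge c\cJ^2M(x^-,v).
\]
\end{lemma}
\begin{proof}
{\it Step 1.} For $|v|\ge\ve_0$ we have $E(x,v,T)\ge c$. Hence
\begin{equation}\label{eq:free}
g(x,v)\ge cJ(x^-)M(x^-,v),\qquad|v|\ge\ve_0,
\end{equation}
on $\Omega\times V$ and on $\Gamma_+$. Integrating over $V_0$ and using
\eqref{eq:kappa}, we find
\begin{equation}\label{eq:super}
J(r)\ge c\int_{\dO}\kappa(r,y)J(y)\,dy .
\end{equation}

Fix $r_0\in\dO$ and apply the area formula to the radial projection from $r_0$. For a.e.
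$e\in\Sigma(r_0)$, the ray from $r_0$ in the direction $e$ first meets $\dO$ at a point
$y$ where the tangent plane exists and $e\cdot n(y)>0$. These points form a set of
positive measure. For each of them, the open segment from $r$ to $y$ lies in $\Omega$ for
all $r\in\dO$ close enough to $r_0$. This holds near $r$ by the cone property, near $y$
by transversality, and in between by compactness. Consequently there are $\delta>0$, a
relatively open neighborhood $W\subset\dO$ of $r_0$, and a set $Z\subset\dO$ of positive
measure such that $\kappa\ge\delta$ a.e. on $W\times Z$. As $\kappa$ is symmetric, two
applications of \eqref{eq:super} give
\begin{equation}\label{eq:harn}
\essinf_WJ\ge c\int_WJ\,dr .
\end{equation}

{\it Step 2.} Cover $\dO$ by finitely many such sets $W_i$; the cover depends only on
$\Omega$. Call $i$ and $k$ adjacent if $W_i\cap W_k\ne\emptyset$ or
$\int_{W_i}\int_{W_k}\kappa>0$. In either case $\int_{W_i}J\ge c\essinf_{W_k}J$. In view
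of \eqref{eq:harn}, the bound $J\ge c\cJ$ follows once we know that this graph is
connected.

If it is not, then $\dO$ is the disjoint union of non-empty compact sets $F_1$ and $F_2$
with $\kappa=0$ a.e. on $F_1\times F_2$. Since $\Omega$ is connected, one of its points is
equidistant from $F_1$ and $F_2$. So there is an open ball in $\Omega$ whose boundary
contains points $r_1\in F_1$ and $r_2\in F_2$. Take $z_1,z_2\notin\overline\Omega$ very
close to $r_1,r_2$. The segment $[z_1,z_2]$ lies in the ball except for two short pieces
near $r_1$ and $r_2$. Hence it contains a chord from $F_1$ to $F_2$. The same is true after
any small change of $z_1$ and $z_2$. By \eqref{eq:chord} and \eqref{eq:kappa} this implies
$\int_{F_1}\int_{F_2}\kappa>0$, a contradiction.

{\it Step 3.} The assertions for $|v|\ge\ve_0$ now follow from \eqref{eq:free} and
$\cJ\le C$. For $|v|<\ve_0$, hypothesis (v) then gives $\nu\ge c\cJ$ and
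$Q^+(g,g)\ge c\cJ^2$. Since also $\nu\le C_2$ for these $v$, \eqref{eq:exp} yields
\[
g(x,v)\ge c\cJ M(x^-,v)e^{-C_2T}+c\cJ^2(1-e^{-C_2T})\ge c\cJ^2M(x^-,v).\qedhere
\]
\end{proof}

We turn to the gain term. For $b\ge0$ on $[0,\pi/2]$ and $u,w\ge0$ on $\R^d$ let
\[
P_b(u,w)(v):=\int_{\R^d}\int_{S^{d-1}}b(\theta)\,u(v^*)w(v_1^*)\,de\,dv_1 .
\]
The following identities are well known; compare the cancellation lemma in \cite{ADVW00}.

\begin{lemma}\label{lem:P}
We have $\|P_b(u,w)\|_1=\|b\|\,\|u\|_1\|w\|_1$ and
\[
P_b(u,1)=\|b\cos^{-d}\|\,\|u\|_1,\qquad P_b(1,w)=\|b\sin^{-d}\|\,\|w\|_1 .
\]
\end{lemma}
\begin{proof}
The first identity holds because the collision map preserves measure and $\theta$. For
fixed $v$, the image of $b(\theta)\,de\,dv_1$ under $(v_1,e)\mapsto v^*-v$ is rotation
invariant. By \eqref{eq:geom}, it assigns to each ball centered at $0$ its volume times
$\|b\cos^{-d}\|$. If this number is finite, the image is therefore that multiple of
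Lebesgue measure. The general case follows by monotone convergence. The argument for
$v_1^*-v$ is the same.
\end{proof}

Until Lemma \ref{lem:ent} we use a second type of constant. Choose a number $\cJ_0$ and a
function $\omega$ such that
\begin{equation}\label{eq:K}
0<\cJ_0\le\cJ,\qquad \|(\bar g-N)_+\|_1\le\omega(N),\qquad\lim_{N\to\infty}\omega(N)=0 .
\end{equation}
This is possible for each individual solution. The letter $K$ denotes constants which
depend only on the data, $\cJ_0$, and $\omega$. For example,
\begin{equation}\label{eq:E}
E(x,v,s)\le Ke^{-\br vs/K},\qquad0\le s\le T(x,v).
\end{equation}
For $|v|\ge\ve_0$ this holds because $\br vT\le C$. For $|v|<\ve_0$ it follows from
$\nu\ge c\cJ$.

\begin{lemma}\label{lem:gbar}
We have $\bar g(v)\le Ke^{-a'|v|^2}$ for a.e. $v$.
\end{lemma}
\begin{proof}
Put $u:=e^{a'|v|^2}\bar g$. By \eqref{eq:gm}, $\|u\|_1\le C$ and, for every $R>0$,
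\begin{equation}\label{eq:ui}
\|(u-N)_+\|_1\le e^{a'R^2}\omega(Ne^{-a'R^2})+Ce^{-(a_1-a')R^2}.
\end{equation}
Integrate \eqref{eq:exp} over $x$. By \eqref{eq:chord} and \eqref{eq:E},
\begin{equation}\label{eq:gbar}
\bar g(v)\le\frac{C}{|v|}I(v)+\frac K{\br v}\int_V\int_{S^{d-1}}
B\,\bar g(v^*)\bar g(v_1^*)\,de\,dv_1 .
\end{equation}
We have $|v|^2=|v^*|^2+|v_1^*|^2-|v_1|^2$ and $Be^{-a'|v_1|^2}\le C\br v\beta(\theta)$.
Hence
\[
u\le C+K_1P_\beta(u,u).
\]

We split the gain term into a small linear part and a bounded remainder, as is customary in
the homogeneous theory \cite{MV04}. For $0<\eta<1/2$ let
$\beta_1:=\beta\chi_{\{\cos\theta<\eta\}}$, $\beta_2:=\beta\chi_{\{\sin\theta<\eta\}}$, and
$\beta_3:=\beta-\beta_1-\beta_2$. Define the positive linear operator
\[
Sw:=K_1\big(P_{\beta_1}(w,u)+P_{\beta_2}(u,w)+P_{\beta_3}(w,(u-N)_+)\big).
\]
By Lemma \ref{lem:P}, its norms on $L^1(\R^d)$ and on $L^\infty(\R^d)$ are both at most
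\[
K_1\big(2^d(\|\beta_1\|+\|\beta_2\|)\|u\|_1+\eta^{-d}\|\beta\|\,\|(u-N)_+\|_1\big).
\]
Choose first $\eta$ and then, by \eqref{eq:ui}, $N$ so that this is at most $1/2$. Since
$u\le N+(u-N)_+$ and $P_{\beta_3}(u,1)\le\eta^{-d}\|\beta\|\|u\|_1$, we get
$u\le K_2+Su$. The bound on $L^\infty$ now gives
\[
(u-2K_2)_+\le S\big((u-2K_2)_+\big).
\]
The left-hand side is integrable and $S$ has norm at most $1/2$ on $L^1$. Hence
$(u-2K_2)_+=0$.
\end{proof}

\section{Boundedness Properties}\label{sec:4}

We first study the linear problem. Given $f$ and $0\le j\in L^1(\dO)$, put $g_0:=0$ and let
$g_{k+1}$ be the right-hand side of \eqref{eq:exp} with $g$ replaced by $g_k$. The sequence
increases to a limit $g^j$, which satisfies \eqref{eq:exp} and is monotone in $j$. It solves
$\bL(f,j)$ whenever $\br vg^j\in L^1$.

There is no other solution. Indeed, any solution $g$ dominates $g^j$, so $g-g^j$ solves
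$\bL(f,0)$. It vanishes by \eqref{eq:entry} and \eqref{eq:exit}.

\begin{lemma}\label{lem:lin}
Let $0<a<a'<a_0$. Let $f$ be a probability density such that $\bar f\le K_0e^{-a'|v|^2}$
and \eqref{eq:E} holds with the constant $K_0$. There are $\vartheta\in(0,1)$ and $K$,
depending only on the data, $a$, $a'$, and $K_0$, with the following property. If $j\ge0$
is bounded and $g^j\in L^1$, then $g^j$ and its flux $J^j$ satisfy
\begin{align}
\|e^{a|v|^2}g^j\|_\infty&\le K\big(\|j\|_\infty+\|g^j\|_1\big),\label{eq:lin1}\\
\|J^j\|_\infty&\le\vartheta\|j\|_\infty+K\|g^j\|_1 .\label{eq:lin2}
\end{align}
\end{lemma}
\begin{proof}
{\it Step 1.} Let $g\ge0$ be any function with $U:=\|e^{a|v|^2}g\|_\infty<\infty$, and put
$\rho(x):=\int g(x,v)\,dv$. With $b:=\min\{a/4,(a'-a)/2\}$, conservation of energy gives
\[
e^{a|v|^2}Q^+(g,f)(x,v)\le K\br v\iint\beta(\theta)\,e^{a|v^*|^2}g(x,v^*)\,
e^{-2b(|v_1|^2+|v_1^*|^2)}\,de\,dv_1 .
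\]
If $\cos\theta\ge\eta$, then $|v^*-v_1^*|\le|v_1^*-v_1|/\eta$ by \eqref{eq:geom}, and so
$|v_1|^2+|v_1^*|^2\ge\eta^2|v^*|^2/8$. Split the integral into the regions
$\{\cos\theta<\eta\}$, $\{\cos\theta\ge\eta,\ |v^*|>R\}$, and
$\{\cos\theta\ge\eta,\ |v^*|\le R\}$. Using Lemma \ref{lem:P} on the last one, we see that
it is at most
\[
C\big(\|\beta\chi_{\{\cos\theta<\eta\}}\|+e^{-b\eta^2R^2/8}\big)U
+Ce^{aR^2}\eta^{-d}\rho(x).
\]
Denote the second term on the right-hand side of \eqref{eq:exp} by $g^c$. Choosing $\eta$
small and then $R$ large, we obtain for every $\ve>0$
\begin{equation}\label{eq:gc}
e^{a|v|^2}g^c(x,v)\le\ve U+K_\ve\br v\int_0^Te^{-\br vs/K_0}\rho(x-sv)\,ds
\le\ve U+K_\ve K_0\|\rho\|_\infty,
\end{equation}
a.e. on $\Omega\times V$ and on $\Gamma_+$.

Multiply the first inequality by $\br ve^{-a|v|^2}$ and integrate over $v$. The times
$s\le\delta$ contribute at most $CK_\ve\delta U$, since $\rho\le CU$. For $s>\delta$ we
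substitute $y=x-sv$, following \cite{Vi70} and \cite{Gu10}. These times contribute at most
$CK_\ve\|g\|_1\int_\delta^\infty s^{-d}ds$. Taking $\delta$ small and renaming the
constants, we find that for every $\ve>0$
\begin{equation}\label{eq:gc2}
\int\br v\,g^c(x,v)\,dv\le\ve U+K_\ve\|g\|_1 .
\end{equation}
This holds for a.e. $x\in\Omega$. It also holds for a.e. $x\in\dO$, with integration over
the outgoing velocities.

{\it Step 2.} By \eqref{eq:gc} and induction, $U$ is finite for each iterate $g=g_k$.
Moreover, $g_k\le g_{k+1}$ gives $g\le j(x^-)M(x^-,v)+g^c$. From \eqref{eq:gc} with
$\ve=1/2$, and from \eqref{eq:gc2} with arbitrary $\ve$, we get
\[
U\le K\big(\|j\|_\infty+\|\rho\|_\infty\big),\qquad
\|\rho\|_\infty\le C\|j\|_\infty+\ve U+K_\ve\|g^j\|_1 .
\]
Choose $\ve=1/(2K)$, absorb $U$, and let $k\to\infty$. This proves \eqref{eq:lin1}.

{\it Step 3.} We may now apply \eqref{eq:gc2} to $g=g^j$. It gives
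\[
J^j(r)\le\int_{v\cdot n(r)>0}j(r^-)M(r^-,v)\,v\cdot n(r)\,dv+\ve U+K_\ve\|g^j\|_1 .
\]
By \eqref{eq:kappa}, the chords with $|r-r^-|\ge\delta$ contribute at most
$C\delta^{1-d}\|j\|_1$ to the integral, and $\|j\|_1\le K\|g^j\|_1$ by \eqref{eq:entry}. We
claim that, for a suitable $\delta$, the shorter chords contribute at most
$\vartheta_0\|j\|_\infty$ with $\vartheta_0<1$.

If $\dO$ is $C^1$, then $v\cdot n(r)/|v|\to0$ uniformly as $|r-r^-|\to0$. So
$\vartheta_0=1/2$ works for small $\delta$. If $M$ is isotropic, the normalization in (iii)
shows that $\int_0^\infty M(y,te)\,t^d\,dt$ depends neither on $y$ nor on the incoming
direction $e$. Thus $M(r^-,v)\,v\cdot n(r)\,dv$ is a probability measure, under which
$v/|v|$ has a density proportional to $(e\cdot n(r))_+$. The directions in $-\Sigma(r)$ have
probability at least $\ell^2$, and their chords are longer than $\ell$. So we can take
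$\delta=\ell$ and $\vartheta_0=1-\ell^2$.

Inserting \eqref{eq:lin1} and taking $\ve$ small, we obtain \eqref{eq:lin2} with
$\vartheta=(1+\vartheta_0)/2$.
\end{proof}

We cannot simply put $j=J$ in \eqref{eq:lin2}, because $J$ is not yet known to be bounded.
Instead we iterate the inequality, as is done for transfer operators in \cite{LY73}.

\begin{lemma}\label{lem:up}
A stationary solution satisfies $J\le K$ and $g\le Ke^{-a|v|^2}$ a.e., where $K$ depends
only on the data and on $\cJ_0$ and $\omega$ from \eqref{eq:K}.
\end{lemma}
\begin{proof}
Lemma \ref{lem:lin} applies with $f=g$, by \eqref{eq:E} and Lemma \ref{lem:gbar}. If
$0\le j\le J$, then $g^j\le g^J=g$. Hence $g^j$ solves $\bL(g,j)$, and we have
$\|g^j\|_1\le1$, $J^j\le J$, and $\|J^j\|_1=\|j\|_1$.

Put $j_0:=\min(J,N)$ and $j_{k+1}:=J^{j_k}$. Then $j_k\le J$, $\|j_k\|_1=\|j_0\|_1$, and
$\|j_{k+1}\|_\infty\le\vartheta\|j_k\|_\infty+K$. For large $k$ it follows that
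$j_k\le K_3:=1+K/(1-\vartheta)$. Therefore
\[
\int_{\dO}(J-K_3)_+\,dr\le\int_{\dO}(J-j_k)\,dr=\int_{\dO}(J-N)_+\,dr .
\]
Letting $N\to\infty$ we get $J\le K_3$. Now apply \eqref{eq:lin1} with $j=J$.
\end{proof}

It remains to remove the dependence on the solution. We use the boundary form of the
$H$-theorem \cite{DG66}. Entropy production is also the source of weak compactness in
\cite{Pa04}.

\begin{lemma}\label{lem:ent}
In \eqref{eq:K}, $\cJ_0$ and $\omega$ can be chosen to depend only on the data.
\end{lemma}
\begin{proof}
{\it Step 1.} By Lemmas \ref{lem:low} and \ref{lem:up} and the lower bound in (iii), $g$
lies between two Gaussians and $J$ lies between two positive constants. The bounds on $g$
extend along chords to $\Gamma_\pm$. So we may integrate the derivative of $g\log g-g$
along chords, and all integrals below converge absolutely. Write
$p:=g(x,v)g(y,v_1)$ and $q:=g(x,v^*)g(y,v_1^*)$. By Remark \ref{rem:weak} and
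\eqref{eq:entry},
\[
\int_{\Gamma_+}g\log g\,d\xi-\int_{\Gamma_-}g\log g\,d\xi=-\mathcal D,\qquad
\mathcal D:=\frac\lambda4\int hB\,(p-q)\log\frac pq\ge0 .
\]
Both integrals $\int_{\Gamma_\pm}g\log J\,d\xi$ equal $\int J\log J\,dr$, and
$g/J\le M_0$ on $\Gamma_-$. Hence
\[
\mathcal D+\int_{\Gamma_+}g\log\frac gJ\,d\xi\le\cJ\log M_0 .
\]
For $z>0$ we have $z(\log z)_-\le z|v|^2+2e^{-|v|^2/2}$, as one sees by treating
$z\ge e^{-|v|^2}$ and $z<e^{-|v|^2}$ separately. Take $z=g/J$ and use
$\int|v|^2O\le C\cJ$. This gives
\begin{equation}\label{eq:ent}
\mathcal D+\int_{\Gamma_+}g\Big(\log\frac gJ\Big)_+d\xi\le C\cJ .
\end{equation}

{\it Step 2.} Let $N\ge2$. The part of $O(v)$ coming from $\{g\le NJ\}$ is at most
$N\cJ|v|$. By \eqref{eq:ent}, the rest has integral at most $C\cJ/\log N$. Thus, for every
$\ve>0$, \eqref{eq:exit} yields a decomposition $\bar g\chi_{\{|v|\ge\ve\}}=u_1+u_2$ into
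non-negative functions with
\begin{equation}\label{eq:dec}
u_1\le C_\ve N\cJ,\qquad\|u_2\|_1\le\frac{C_\ve\cJ}{\log N},\qquad
\|u_1+u_2\|_1\le C_\ve\cJ .
\end{equation}

{\it Step 3.} For $\ve<\ve_0$ we estimate the mass $\mu(\ve):=\int_{|v|<\ve}\bar g\,dv$ of
the slow particles. Let $\mathcal A$ be the set of all $(x,y,v,v_1,e)$ with $|v|<\ve$ and
$v_1,v^*,v_1^*\in V_0$. By (v) and Lemma \ref{lem:low},
\[
\int_{\mathcal A}hB\,p\ge c\cJ\mu(\ve).
\]
For the reverse collisions use \eqref{eq:dec} with $\ve_0$ in place of $\ve$. Bound the term
$u_1(v^*)u_1(v_1^*)$ pointwise, and the other three terms by the first identity of Lemma
\ref{lem:P}. Since $B\le C\beta$ on $\mathcal A$, we obtain
\[
\int_{\mathcal A}hB\,q\le C\cJ^2\Big(N^2\ve^d+\frac1{\log N}\Big).
\]
For $\Lambda\ge2$ we have $p\le\Lambda q+\frac2{\log\Lambda}(p-q)\log\frac pq$. Integrate
this over $\mathcal A$ against $hB$, use \eqref{eq:ent}, and divide by $\cJ$. As $\cJ\le C$,
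the result is
\[
\mu(\ve)\le C\Lambda\Big(N^2\ve^d+\frac1{\log N}\Big)+\frac C{\log\Lambda}.
\]
Choosing $\Lambda$, then $N$, then $\ve$, we see that $\mu(\ve)\to0$ as $\ve\to0$ at a rate
which depends only on the data.

Fix $\ve$ with $\mu(\ve)\le1/2$. The last inequality in \eqref{eq:dec} gives
$\cJ\ge1/(2C_\ve)=:\cJ_0$. Moreover, for all $\ve<\ve_0$ and $N\ge2$,
\[
\|(\bar g-C_\ve N\cJ)_+\|_1\le\mu(\ve)+C_\ve\cJ/\log N .
\]
Together with $\cJ\le C$, this provides $\omega$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\lambda>0$, and $0\le v_{min}<v_{max}\le\infty$, and suppose {\rm(i)--(v)}.
There are $a,c,C>0$, depending only on the data, such that every stationary solution
satisfies
\[
c\,M(x^-,v)\le g(x,v)\le C\,e^{-a|v|^2}\quad\text{a.e. on }\Omega\times V,\qquad
c\le J\le C\quad\text{a.e. on }\dO .
\]
In particular, $g\ge cM_1e^{-A_0|v|^2}$, and $g,1/g\in L^\infty(\Omega\times V)$ if
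$v_{max}<\infty$. Any prescribed $a\in(0,a_0)$ is admissible if $\lambda$ is sufficiently
small.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{lem:low}, \ref{lem:up}, and \ref{lem:ent}. For the last assertion,
choose $a<a'<\bar a<a_0$ in Lemma \ref{lem:mom}.
\end{proof}

\section{Existence without a Smallness Assumption}\label{sec:5}

We apply a fixed point theorem to a truncated problem and then remove the truncation by
Theorem \ref{thm:main}. For the truncated problem we use the following result of
P.-L. Lions.

\begin{lemma}[{\cite[Theorem IV.1]{Li94}}]\label{lem:lions}
Let $\mathbf B\in C_c^\infty((0,\infty)\times(0,\pi/2))$ and
\[
\tilde P(u,w)(v):=\int_{\R^d}\int_{S^{d-1}}\mathbf B(|v-v_1|,\theta)\,u(v^*)w(v_1^*)\,de\,dv_1 .
\]
Then $\|\tilde P(u,w)\|_{H^{(d-1)/2}(\R^d)}\le C_{\mathbf B}\|u\|_2\|w\|_1$.
\end{lemma}

\begin{theorem}\label{thm:ex}
Under {\rm(i)--(v)}, a stationary solution exists for every $\lambda>0$.
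\end{theorem}
\begin{proof}
{\it Step 1.} In Steps 1 and 2 suppose that $0<v_{min}<v_{max}<\infty$ and that $B$ is
bounded and vanishes unless $\min\{|v-v_1|,\cos\theta,\sin\theta\}\ge\eta$, for some
$\eta>0$. Then $B\le\mathbf B$ for a non-negative $\mathbf B$ as in Lemma \ref{lem:lions}.
In these two steps $c$ and $C$ may also depend on $V$ and $B$.

Let $\mathcal X$ be the set of pairs $(f,j)$ of probability densities on $\Omega\times V$
and $\dO$ such that
\[
\bar f\le N_1,\qquad j\le N_2,\qquad f\le N_3 .
\]
For large $N_i$ it is non-empty and convex. It is compact and metrizable in the weak$^*$
topology of $L^\infty(\Omega\times V)\times L^\infty(\dO)$.

Let $(f,j)\in\mathcal X$ and consider the iterates $g_k$ defining $g:=g^j$. The total flux
of $g_{k+1}$ equals $1+\int\nu(g_k-g_{k+1})\le1$. The proof of \eqref{eq:exit} applies to
$g_{k+1}$ and gives $\|g_{k+1}\|_1\le C$. Hence $g$ solves $\bL(f,j)$. By \eqref{eq:entry},
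its flux $J$ is a probability density and $c\le\|g\|_1\le C$, independently of the $N_i$.
Define
\[
\Phi(f,j):=(g/\|g\|_1,\,J).
\]

We choose the $N_i$ so that $\Phi(\mathcal X)\subset\mathcal X$. Lemma \ref{lem:lin} applies
with a constant $K_0$ depending on $N_1$ but not on $N_2,N_3$. In particular,
$\bar g\in L^2$. As in \eqref{eq:gbar},
\[
\bar g\le C\chi_V+C\tilde P(\bar g,\bar f)
\]
with $C$ independent of the $N_i$. Use Lemma \ref{lem:lions}, the bound
$\|\tilde P(\bar g,\bar f)\|_1\le C$, and the interpolation inequality
$\|w\|_2\le\delta\|w\|_{H^{(d-1)/2}}+C_\delta\|w\|_1$. For small $\delta$ they give
$\|\bar g\|_2\le C$. The Cauchy--Schwarz inequality and Lemma \ref{lem:P} then yield
\[
\tilde P(\bar g,\bar f)\le\tilde P(\bar g^2,1)^{1/2}\tilde P(1,\bar f^2)^{1/2}
\le C\|\bar g\|_2\|\bar f\|_2\le C\sqrt{N_1}.
\]
Thus $\bar g/\|g\|_1\le C(1+\sqrt{N_1})\le N_1$ for large $N_1$. With $N_1$ fixed,
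\eqref{eq:lin2} gives $J\le\vartheta N_2+K\le N_2$ for large $N_2$. Finally,
\eqref{eq:lin1} provides $N_3$.

{\it Step 2.} We show that $\Phi$ is continuous. Let $\zeta$ be bounded on $\dO$. Let $\phi$
be bounded on $\Omega\times V$ and vanish for small and for large $|v|$. Then
$\phi^\sharp(x,v):=\int_0^{T(x,-v)}\phi(x+sv,v)\,ds$ is bounded. By \eqref{eq:chord},
equations \eqref{eq:mild} and \eqref{eq:flux} are equivalent to
\begin{equation}\label{eq:test}
\begin{aligned}
\int g\phi&=\int_{\Gamma_-}jM\phi^\sharp\,d\xi+\lambda\int Q(g,f)\,\phi^\sharp,\\
\int_{\dO}J\zeta\,dr&=\int_{\Gamma_-}jM\zeta(r^+)\,d\xi+\lambda\int Q(g,f)\,\zeta(x^+)
\end{aligned}
\end{equation}
for all such $\phi$ and $\zeta$.

Let $(f_k,j_k)\to(f,j)$ in $\mathcal X$. The corresponding solutions and fluxes
$(g_k,J_k)$ are bounded in $L^\infty$. Let $(g,J)$ be the weak$^*$ limit of a subsequence.
Along it, $g_k(x,v)f_k(y,v_1)\to g(x,v)f(y,v_1)$ weakly$^*$, because finite sums of product
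functions are dense in $L^1((\Omega\times V)^2)$. By \eqref{eq:weak} we can pass to the limit
in \eqref{eq:test}. So $g$ is the unique solution of $\bL(f,j)$ and $J$ is its flux. Also
$\|g_k\|_1\to\|g\|_1$. Hence $\Phi$ is continuous.

By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $(f,j)$. Then $f$ is a
stationary solution, with flux $j/\|g^j\|_1$.

{\it Step 3.} In the general case put $V_k:=V\cap\{1/k<|v|<k\}$. Let $M_k$ be
$M\chi_{V_k}$, renormalized for each $r$ as in (iii). Let $B_k:=\min(B,k)$ if all four
velocities lie in $V_k$ and $\min\{|v-v_1|,\cos\theta,\sin\theta\}\ge1/k$, and let $B_k:=0$
otherwise.

For large $k$, (i)--(iv) hold for these data with $2M_0$ in place of $M_0$. Consider
$v\in V_k$ with $|v|<\ve_0$, and $v_1,v^*,v_1^*\in V_0$. Then $B-B_k\le C\beta(\theta)$, and
$B=B_k$ unless $C\beta(\theta)>k$ or $\min\{|v-v_1|,\cos\theta,\sin\theta\}<1/k$. So the
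integral in (v) changes by an amount which tends to zero uniformly in $(x,v)$. Thus (v) holds
with $\ve_0/2$ for large $k$.

By Step 2 and Theorem \ref{thm:main}, the truncated problems have stationary solutions with
$g_k\le Ce^{-a|v|^2}$ and $J_k\le C$, uniformly in $k$. Along a subsequence,
$e^{a|v|^2}g_k\to e^{a|v|^2}g$ and $J_k\to J$ weakly$^*$. The limit $g$ is a probability
density with finite third moment. We have $M_k\to M$ in $L^1(\Gamma_-,\xi)$. For bounded
$\psi$, the functions
\[
e^{-a|v|^2-a|v_1|^2}h(x,y)\int_{S^{d-1}}B_k\,\big(\psi(x,v^*)-\psi(x,v)\big)\,de
\]
converge in $L^1((\Omega\times V)^2)$ to the same expression with $B$, by dominated
convergence. As in Step 2, we obtain \eqref{eq:test} with $f=g$ and $j=J$.
\end{proof}

\section{Two Counterexamples}\label{sec:6}

The lower bound in Theorem \ref{thm:main} decays like the wall law. The same cannot be
achieved for the upper bound, for any value of $\lambda$. The proof uses the spreading
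argument of \cite{PW97}.

\begin{proposition}\label{prop:exp}
Let $V=\R^d\setminus\{0\}$, $h\equiv1$, and $B=|e\cdot(v-v_1)|$, and fix $\Omega$ and
$\lambda>0$. For every sufficiently large $p$ there is an isotropic wall law, lying between
two positive multiples of $e^{-p|v|^2}$, such that $e^{p|v|^2}g\notin L^\infty$ for every
stationary solution $g$.
\end{proposition}
\begin{proof}
For $p\ge1$ let $M$ be the normalized multiple of
$\min\{1,\exp(-p(|v|^2-\ve_0^{-2}))\}$. We can take $a_0=1$ and choose $M_0$ and $m_0$
independently of $p$. So $\nu\le C\br v$, and $g\ge b_0>0$ for $|v|\le1$ by Theorem
\ref{thm:main}. These constants, and all those below, are independent of $p$.

Let $\Omega_k\subset\Omega$, $k\ge0$, be concentric balls of radii $(1+2^{-k})\delta$. Put
$\sigma_k:=2^{-k-2}$, $R_0:=1$, and $R_{k+1}:=\sqrt2(1-\sigma_k)R_k$. Then
$R_k\ge\max\{1,c2^{k/2}\}$. Suppose that $g\ge b_k$ on $\Omega_k\times\{|v|\le R_k\}$. If
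\[
|v|\le R_{k+1},\qquad|v_1|\le\sigma_kR_k/4,\qquad
\max\{\cos\theta,\sin\theta\}\le(1+\sigma_k/2)/\sqrt2,
\]
then \eqref{eq:geom} gives
$|v^*|,|v_1^*|\le2|v_1|+|v|\max\{\cos\theta,\sin\theta\}\le R_k$. These directions $e$ have
measure at least $c\sigma_k$, and $B\ge|v-v_1|/2$ for them. Hence
$Q^+(g,g)\ge c\,b_k^2\sigma_k^{d+2}R_k^{d+1}$ on $\Omega_k\times\{|v|\le R_{k+1}\}$.

Keeping only the times $s\le2^{-k-1}\delta/R_{k+1}$ in \eqref{eq:exp}, we obtain
$g\ge b_{k+1}:=c\,2^{-(d+3)k}b_k^2$ on $\Omega_{k+1}\times\{|v|\le R_{k+1}\}$. It follows
that $\log b_k\ge-C2^k$. Thus $g\ge ce^{-A|v|^2}$ for $x\in\bigcap_k\Omega_k$, with $A$
independent of $p$. Any $p>A$ has the required property.
\end{proof}

Next we show that an anisotropic wall law can drive the gas into a corner, so that (iv)
cannot be omitted.

\begin{proposition}\label{prop:corner}
Let $\Omega=(0,1)^2$ and $V=\{1<|v|<2\}$. There is a wall law satisfying {\rm(iii)} such
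that, for all $\lambda>0$ and all $h,B$ satisfying {\rm(i)} and {\rm(ii)}, there is no
bounded stationary solution.
\end{proposition}
\begin{proof}
Write $v=(v^{(1)},v^{(2)})$. On the bottom side choose $M$ so that the probability measure
$M|v\cdot n|\,dv$ gives mass at least $3/4$ to the sector
$\{2v^{(2)}<-v^{(1)}<3v^{(2)}\}$. On the left side take its mirror image in the diagonal, and
on the other two sides take $M$ constant.

Let $g$ be a stationary solution and put $\iota(t):=\essinf_{|r|<t}J(r)$. Then $\iota>0$ by
Lemmas \ref{lem:mom} and \ref{lem:low}, which do not use (iv). Let $r$ lie on the left side
with $|r|<t<1/3$, and let $v$ lie in the sector. Then $r^-$ is on the bottom side,
$|r^-|<3t$, $T(r,v)\le Ct$, and $v\cdot n(r)\ge2|v\cdot n(r^-)|$. By \eqref{eq:exp} and the
symmetric argument for the bottom side,
\[
\iota(t)\ge\tfrac32e^{-Ct}\,\iota(3t).
\]
Hence $\iota(t)\to\infty$ as $t\to0$, and $g$ is unbounded by \eqref{eq:free}.
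\end{proof}

\begin{remark}
We do not prove uniqueness for large $\lambda$, and (ii) excludes kernels which are singular
at $v=v_1$. The constants depend on $h_0$, so nothing follows for the equation without
smearing. The wall law in Proposition \ref{prop:exp} is not a Maxwellian. For Maxwellian
walls at rest, we leave open whether $g$ is always bounded by a multiple of the hottest wall
Maxwellian.
\end{remark}

\end{document}
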